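\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb}

\newcommand{\dist}{\mbox{\bf dist}}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\rnd}[1]{\left\lceil #1\right\rceil_\lambda}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}
\def\Proof{\par\noindent{\bf Proof:~}}
\def\Proofof#1{\par\medskip\noindent{\bf Proof of #1:~}}
\def\QED{\hfill$\blacksquare$\par\medskip}
\renewcommand{\paragraph}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}

\title{Decremental Approximate Distance Oracles with $3+\epsilon$ Stretch\\ in $\tilde{O}(n^2)$ Total Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that all distances in a weighted undirected graph can be maintained under edge deletions with stretch $3+\epsilon$, constant query time and $\tilde{O}(n^2)$ total update time, against an oblivious adversary. On dense graphs this time is optimal up to polylogarithmic factors. The best previous bounds for this stretch were $\tilde{O}(n^{7/3})$ for weighted graphs and $n^{11/5+o(1)}$ for unweighted graphs.
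\end{abstract}

\section{Introduction}

All distances in an undirected graph can be approximated within a factor of 3 in $\tO(n^2)$ time \cite{DHZ00,CZ01}, which is about the time needed to write them down. This paper asks whether the same time suffices to keep the approximation up to date while the edges of the graph are deleted one by one.

\paragraph{Dynamic distance oracles:}
A \emph{dynamic distance oracle} (DDO) answers distance queries on a graph with $n$ vertices and $m$ edges that changes over time. It is \emph{decremental} if the only changes are deletions and weight increases, and \emph{fully dynamic} if insertions are allowed as well. It has \emph{stretch} $(\alpha,\beta)$ if its answer for a pair at distance $d$ lies between $d$ and $\alpha d+\beta$. Stretch $\alpha$ means $(\alpha,0)$. The \emph{total update time} of a decremental oracle is the time spent on preprocessing and on the whole update sequence. An adversary is \emph{oblivious} if it fixes this sequence in advance. Throughout, weights are polynomially bounded and $\tO$ hides factors polynomial in $\log n$ and $1/\eps$. In the survey below $\eps$ is a constant.

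\paragraph{Single-source DDOs:}
Even and Shiloach \cite{ES81} maintain exact distances from one source in an unweighted graph in $O(mn)$ total time. For stretch $1+\eps$ in undirected graphs, Bernstein and Roditty \cite{BR11} obtained $n^{2+o(1)}$, and Henzinger, Krinninger and Nanongkai \cite{HKN18} obtained $m^{1+o(1)}$. Deterministic bounds of $\tO(n^2)$ \cite{BC16,Be17} and $m^{1+o(1)}$ \cite{BGS21} followed. So for one source, an entire sequence of deletions costs about as much as one static computation.

\paragraph{Exact and almost exact DDOs:}
For all pairs, Baswana, Hariharan and Sen \cite{BHS07} maintain exact unweighted distances in $\tO(n^3)$ total time. Stretch $1+\eps$ is possible in $\tO(mn)$ total time \cite{RZ12,Be16}. Under the online matrix-vector conjecture, every constant stretch below 2 requires $n^{3-o(1)}$ total time when queries are fast \cite{HKNS15}.

\paragraph{Approximate DDOs, decremental-only:}
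Bernstein and Roditty \cite{BR11} achieved stretch $2k-1+\eps$ in $n^{2+1/k+o(1)}$ total time for unweighted graphs. Chechik \cite{Ch18} improved the time to $mn^{1/k+o(1)}$ and allowed weights; see also {\L}\k{a}cki and Nazari \cite{LN22}. For stretch $3+\eps$ on dense graphs these bounds are about $n^{5/2}$. Abraham and Chechik \cite{AC13}, and independently Henzinger, Krinninger and Nanongkai \cite{HKN16}, showed that the same time suffices for stretch $(1+\eps,2)$ in unweighted graphs. Dory, Forster, Nazari and de Vos \cite{DFNV24} gave several further tradeoffs, among them stretch $(1+\eps,2k-2)$ in $n^{2-1/k+o(1)}m^{1/k}$ time for unweighted graphs.

Very recently, Koveshi, Roditty and Sapir \cite{KRS26} gave stretch $(1+\eps,2k-2)$ in $n^{2+1/(3k-4)+o(1)}$ time for unweighted graphs. With $k=3$ this yields stretch $3+\eps$ in $n^{11/5+o(1)}$ time. For weighted graphs they have a near-additive guarantee that implies stretch $3+\eps$ in $\tO(n^{7/3})$ time. Both \cite{DFNV24} and \cite{KRS26} ask for which stretches a decremental algorithm can be as fast as a static one. On dense graphs, none of the bounds above is quadratic for any constant stretch.

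\paragraph{Fully dynamic approximate DDOs:}
Bernstein \cite{Be09} obtained stretch $2+\eps$ with $m^{1+o(1)}$ time per update. Constant stretch is possible with sublinear time per operation \cite{ACT14}, and even with time $n^{\rho}$ for any fixed $\rho>0$ \cite{FGNS23,HLS24}. In the latter results the stretch is at least exponential in $1/\rho$.

\subsection{Our contributions}

We answer the question for stretch $3+\eps$, in weighted graphs.

\begin{theorem}\label{thm:main}
Let $0<\eps<1$, and let $G$ be an undirected graph with weights in $[1,n^{O(1)}]$ that undergoes edge deletions and weight increases chosen by an oblivious adversary. There is a randomized algorithm that explicitly maintains a matrix $\hat d$ such that, with high probability, at all times and for all $u,v$,
\[ \dist(u,v)\le \hat d(u,v)\le (3+\eps)\,\dist(u,v), \]
and the total update time is $\tO(n^2)$, plus $O(1)$ per update.
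\end{theorem}

A query is one lookup in $\hat d$. The running time is optimal up to polylogarithmic factors for any oracle on dense graphs, where it amounts to polylogarithmic time per edge. For algorithms that maintain the matrix explicitly it is optimal at every density. Up to $\eps$ and polylogarithmic factors, the theorem matches the static algorithm of Cohen and Zwick \cite{CZ01}. The algorithm does not use fast matrix multiplication.

We do not claim that the stretch is optimal. In the static setting, almost quadratic time also suffices for multiplicative stretch 2 if one allows an additive error of one edge weight \cite{BK10}, or if the graph is unweighted (see \cite{SS26}). We do not obtain decremental versions of those results.

\paragraph{Additional related work:}
Several of our ingredients are known. Sampled levels, pivots and balls come from Thorup and Zwick \cite{TZ05}. Following a path from pivot to pivot is familiar from their emulators \cite{TZ06}, and crossing an edge through a nearby sampled vertex is familiar from \cite{DHZ00,BS07}. Updating balls and heaps only when an estimate grows by a factor $1+\eps$ is used in \cite{BR11,AC13,DFNV24}. Our running maxima are in the spirit of the monotone Even--Shiloach trees of \cite{HKN16}. Making the most recently updated vertex of a path responsible for that path is King's method for fully dynamic graphs \cite{Ki99}. Our contribution is a way to apply this method inside a decremental oracle with only $\tO(n)$ work per vertex, and with no loss in stretch.

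\section{Preliminaries}

Let $w$ be the weight function, with values in $[1,W]$. A deleted edge has weight $\infty$, and $w(z,z)=0$. We write $\dist$ for distances in the current graph. Put $\lambda=1+\eps/C_0$ for a large absolute constant $C_0$, and $U=10nW$. For $1\le a\le U$ let $\rnd a$ be the least power of $\lambda$ that is at least $a$. Let $\rnd 0=0$, and $\rnd a=\infty$ for $a>U$. If $a$ is nondecreasing in time, then $\rnd a$ changes $\tO(1)$ times.

We replace every weight by its rounded value, which costs a factor $\lambda$ in stretch, and we ignore updates that do not change a rounded weight. Each edge is then updated $\tO(1)$ times. We assume $\eps\ge 1/n$, since otherwise we can afford to recompute everything after each remaining update. \emph{Time $t$} refers to the state after the $t$-th update has been fully processed. Time 0 is the state after preprocessing.

\subsection{Existing Decremental SSSP algorithms}

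The only dynamic algorithm that we use as a black box is the following.

\begin{theorem}[\cite{Be17}]\label{thm:sssp}
Consider an undirected graph with $N$ vertices, $M$ edges and positive weights of ratio at most $R$, under deletions and weight increases. One can deterministically maintain $(1+\eta)$-approximate distances from a fixed source to all vertices in total time $O(M\log^2N\log(NR)+\eta^{-2}N^2\log N\log(NR))$, plus $O(1)$ per update.
\end{theorem}

This algorithm stores its estimates as explicit vertex labels, so it can report their changes. We always have $R\le n^{O(1)}$ and $1/\eta=\tO(1)$, so it takes $\tO(N^2)$ time. By taking running maxima and rounding up, we may assume that every estimate is nondecreasing and changes $\tO(1)$ times. We may also allow edges of weight 0 when all other weights are at least 1: give them weight $\eta/N$, and report estimates below 1 as 0. These modifications change $\eta$ by a constant factor. In particular, the source may be a set of vertices.

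We also need a near vertex of the source set, and its identity must change rarely.

\begin{lemma}\label{lem:pivot}
For a fixed set $A\subseteq V$ one can maintain, in $\tO(n^2)$ total time, a nondecreasing value $r(x)\le\dist(x,A)$ for every vertex $x$, and a vertex $p(x)\in A$ whenever $r(x)<\infty$. Each of them changes $\tO(1)$ times, and with high probability $\dist(x,p(x))\le\lambda r(x)$ at all times.
\end{lemma}

The proofs of this lemma and of the size and time bounds in Section~\ref{sec:main} are in Appendix~\ref{sec:missing}.

\subsection{Tables and records}

A \emph{table} $X$ assigns a value $X(a,b)=X(b,a)$ to every pair of vertices. We specify a table by a collection of \emph{terms}, each placed at one pair. An entry is the minimum of the terms placed at it, or $\infty$ if there are none. With one heap per entry, adding, removing or changing a term takes $\tO(1)$ time. A single entry may go up and down many times.

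A \emph{record} of $X(a,b)$ started at time $\theta$ is the quantity
\[ [X(a,b)]=\rnd{\text{the maximum of $X(a,b)$ from time $\theta$ until now}}. \]
It is at least the current entry, and it changes only $\tO(1)$ times. Every entry keeps its records in a heap. When the entry changes, we extract and raise exactly those records that are now too small. Hence records cost $\tO(1)$ time per record started, plus $\tO(1)$ per change of $X$.

\section{Decremental oracle with $\tO(n^2)$ total update time}\label{sec:main}

We first describe an oracle with query time $O(\log n)$. Section~\ref{sec:const} turns it into an explicit matrix.

Static algorithms save time by ignoring most edges at vertices of high degree. Under deletions such a vertex eventually has low degree, and its ignored edges must be brought back. To a shortest path tree they look like insertions, so vertices may leave and reenter the tree many times. This difficulty is discussed in \cite{AC13}.

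We accept these insertions. Every vertex has a few pivots and radii, which change only $\tO(1)$ times. We call such a change an \emph{event}, and we can spend $\tO(n)$ time on each event. That is enough to start a decremental single-source computation from the vertex on a dense graph of $\tO(\sqrt n)$ sampled vertices. This computation accounts for a path until another vertex of the path has an event, and then that vertex takes over.

To get stretch 3 we cut the path into pieces. Each piece makes a detour to a pivot whose distance is at most the length of the piece. A piece usually crosses a small ball and one more edge. If that edge starts at a vertex of high degree, the piece is split in two, and the first part uses a pivot from a larger sample. This is a problem at the two ends of the path, since an event cannot update all pairs from two large samples. We solve it by letting every vertex keep records of the estimates made by other vertices, and restart them whenever its own estimate changes.

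\paragraph{The algorithm:}
Let $L=2h$ be the least positive even integer with $2^L\ge n$. The data structure has six components. After an update, we finish the work on each one before we turn to those that depend on it.

\medskip\textbf{The first component} is a fixed sequence of sets $V=S_0\supseteq S_1\supseteq\dots\supseteq S_L$ and $S_{L+1}=\emptyset$. For $1\le i\le L$, the set $S_i$ contains each vertex of $S_{i-1}$ independently with probability $1/2$. We write $S=S_h$. A pair $(a,b)$ is a \emph{core pair} if $a\in S_i$ and $b\in S_{L-i}$ for some $i$. Every pair in $S\times S$ is a core pair, and every core pair has a member in $S$.

\begin{claim}\label{cl:sample}
With high probability the following hold for all $0\le i\le L$. First, $|S_i|=\tO(2^{L-i})$. Second, at all times and for every $x$, only $\tO(2^i)$ vertices $z$ satisfy $\dist(x,z)<\dist(x,S_{i+1})$.
\end{claim}

In particular $|S|=\tO(\sqrt n)$, and there are $\tO(n)$ core pairs. From now on we assume that Claim~\ref{cl:sample} and all applications of Lemma~\ref{lem:pivot} succeed. There is no other use of randomness.

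\medskip\textbf{The second component} consists of \emph{radii} $r_i(x)$ and \emph{pivots} $p_i(x)\in S_i$. We apply Lemma~\ref{lem:pivot} to $S_1,\dots,S_L$. For $1\le i\le L$, let $r_i(x)$ be the least value that it gives for a set $S_j$ with $j\ge i$, and let $p_i(x)$ be the corresponding vertex. Put $r_0(x)=0$, $p_0(x)=x$, $r_{L+1}(x)=\infty$ and $\pi_i(x)=\lambda r_i(x)$. Then $r_i(x)$ is nondecreasing both in $i$ and in time, and
\begin{equation}\label{eq:pivot}
r_i(x)\le\dist(x,S_i),\qquad \dist(x,p_i(x))\le\pi_i(x).
\end{equation}
If $r_i(x)=\infty$, all expressions involving $p_i(x)$ are omitted or read as $\infty$.

A vertex $x$ has an \emph{event} at time 0 and whenever one of its radii or pivots changes. Let $\tau(x)$ be the time of its latest event. By Lemma~\ref{lem:pivot}, this component takes $\tO(n^2)$ total time, and every vertex has at most $J$ events, for a known bound $J=\tO(1)$.

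\medskip\textbf{The third component} consists of balls and neighborhoods. At every event of $x$ we compute
\begin{align*}
B_q(x)&=\{x\}\cup\{z:\dist(x,z)<r_{q+1}(x)\} &&(0\le q<h),\\
N_j(x)&=\{x\}\cup\{y: w(x,y)<r_{j+1}(x)\} &&(0\le j\le L).
\end{align*}
These sets stay frozen until the next event of $x$. Meanwhile we run Theorem~\ref{thm:sssp} from $x$, with stretch $\lambda$, on the subgraph induced by $B_{h-1}(x)$. We call its estimates $\delta(x,z)$.

Distances and weights only grow. So any vertex that satisfies one of the defining inequalities now also satisfied it at time $\tau(x)$, and belongs to the frozen set. Applying this to the vertices of a shortest path gives
\begin{equation}\label{eq:ball}
\delta(x,z)\le\lambda\,\dist(x,z)\quad\text{whenever $z=x$ or $\dist(x,z)<r_h(x)$.}
\end{equation}

\begin{claim}\label{cl:balls}
We have $|B_q(x)|=\tO(2^q)$ and $|N_j(x)|=\tO(2^j)$. The third component takes $\tO(n^2)$ total time.
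\end{claim}

\textbf{The fourth component} is a table $X_0$. For every $x$, every $q<h$, $z\in B_q(x)$ and $y\in N_{L-q}(z)$, and all $0\le i,j\le L$, it has the term
\[ \pi_i(x)+\delta(x,z)+w(z,y)+\pi_j(y)\qquad\text{at }(p_i(x),p_j(y)). \]
Note that $X_0(a,a)=0$ for every $a$.

\begin{claim}\label{cl:base}
Maintaining $X_0$ takes $\tO(n^2)$ total time.
\end{claim}

The last two components are repeated for $k=0,\dots,4$. They turn a table $X_k$ into a table $X_{k+1}\le X_k$.

\medskip\textbf{The fifth component} is a \emph{row} $D_k(c,\cdot)$ for every vertex $c$. It is rebuilt at each event of $c$. Call $(y,a)$ a \emph{near pair} of $c$ if for some $q<h$ we have $a\in S_q$ and, at the time of this event, $y\in B_q(c)$ or $c\in B_q(y)$. Thus $(c,a)$ is a near pair for every $a\in V$.

At the event we start new records of $X_k(c,y)$ and $X_k(y,a)$ for every near pair $(y,a)$, and of $X_k(a,b)$ for every core pair $(a,b)$. From these records we maintain
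\[ \alpha(a)=\rnd{\min\{[X_k(c,y)]+[X_k(y,a)] : (y,a)\text{ is a near pair of }c\}}\qquad(a\in V). \]
Next we form a graph on $S$ and one extra source vertex. The edge between $s,s'\in S$ has weight $[X_k(s,s')]$. The edge from the source to $s\in S$ has as its weight the minimum of $\alpha(a)+[X_k(a,s)]$ over core pairs $(a,s)$. All these weights are nondecreasing, so Theorem~\ref{thm:sssp} maintains $\lambda$-approximate distances $\beta(s)$ from the source. Finally,
\[ D_k(c,a)=\rnd{\min\Bigl(\alpha(a),\ \min\{\beta(s)+[X_k(s,a)] : s\in S,\ (s,a)\text{ is a core pair}\}\Bigr)}. \]

\begin{claim}\label{cl:rows}
Suppose that $X_k$ undergoes $\tO(n^2)$ changes. Then maintaining $D_k$ takes $\tO(n^2)$ total time, and every value $D_k(c,a)$ changes $\tO(1)$ times.
\end{claim}

\textbf{The sixth component} is the table $X_{k+1}$. Call $(x,z,a)$ a \emph{triple} if $z\in B_q(x)$ and $a\in S_q$ for some $q<h$. A triple keeps its own records of the entries $X_k(p_j(o),a)$, for $o\in\{x,z\}$ and $0\le j\le L$. It \emph{restarts} these records whenever $x$ or $z$ has an event, and whenever $D_k(x,a)$ or $D_k(z,a)$ changes. The terms of $X_{k+1}$ are the following.
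\begin{enumerate}
\item[(T1)] $X_k(a,b)$ at $(a,b)$, for every pair.
\item[(T2)] $D_k(c,a)+D_k(c,b)$ at $(a,b)$, for every vertex $c$ and core pair $(a,b)$.
\item[(T3)] $\delta(x,o)+D_k(o,a)$ at $(x,a)$, for every triple $(x,z,a)$ and $o\in\{x,z\}$.
\item[(T4)] $\pi_i(x)+\delta(x,o)+\pi_j(o)+[X_k(p_j(o),a)]$ at $(p_i(x),a)$, for every triple $(x,z,a)$, $o\in\{x,z\}$ and $0\le i,j\le L$.
\end{enumerate}
Since $(x,x,a)$ is always a triple, (T3) gives $X_{k+1}(x,a)\le D_k(x,a)$ for all $x$ and $a$.

\begin{claim}\label{cl:tables}
Maintaining $D_0,\dots,D_4$ and $X_1,\dots,X_5$ takes $\tO(n^2)$ total time.
\end{claim}

\paragraph{The query algorithm:}
The \emph{candidates} for a pair $u\ne v$ are the $2(L+1)$ quantities
\[ X_5(u,p_i(v))+\pi_i(v)\quad\text{and}\quad X_5(v,p_i(u))+\pi_i(u),\qquad 0\le i\le L. \]
The query returns the least candidate.

The values $w$, $\delta$ and $\pi_i$ are upper bounds on current distances, and a record is at least its entry. Every other value is obtained by adding such bounds along a walk, taking minima and rounding up. By induction on $k$ and the triangle inequality, $X_k\ge\dist$ and $D_k\ge\dist$. So every candidate is at least $\dist(u,v)$. It remains to prove the upper bound.

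\paragraph{Steps along a path:}
Fix a time $T$ and a shortest path $P$ between $u$ and $v$ at time $T$. For $a,b$ on $P$, let $P[a,b]$ be the subpath between them, and let $|ab|$ be its length \emph{at time $T$}. All definitions and lemmas below concern an arbitrary time $t\le T$, which we call ``now''. At such a time $P$ is present and $\dist(a,b)\le|ab|$.

We write $A\lesssim B$ if $A\le\lambda^{C}B$ for an absolute constant $C$. A sum of any number of such inequalities with the same $C$ has the same $C$. All upper bounds that we pass through a rounding are at most $3\lambda^{O(1)}|uv|<U$, so none of them is rounded to $\infty$.

\begin{definition}
A \emph{route} of $c$ is a sequence $c,y,a_0,\dots,a_g$ with $g\ge0$, where $(y,a_0)$ is a near pair of $c$, every $(a_j,a_{j+1})$ is a core pair, and $a_1,\dots,a_{g-1}\in S$.
\end{definition}

\begin{claim}\label{cl:route}
Suppose that for every two consecutive vertices of a route of $c$ we have a bound on their entry in $X_k$ that has held at all times since $\tau(c)$. If these bounds sum to $\Lambda$, then $D_k(c,a_g)\lesssim\Lambda$.
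\end{claim}
\Proof
Each record used by the route is at most $\lambda$ times the corresponding bound. If $g=0$, the claim follows from the definition of $\alpha$. If $g=1$, one of $a_0,a_1$ is in $S$, and we repeat it at no cost to get $g=2$. For $g\ge2$, the source followed by $a_1,\dots,a_{g-1}$ is a walk in the graph that defines $\beta$, and its first edge has weight at most $\alpha(a_0)+[X_k(a_0,a_1)]$. The definition of $D_k$ adds the pair $(a_{g-1},a_g)$. The records, $\alpha$, $\beta$ and $D_k$ each lose one factor $\lambda$.
\QED

For $x,b$ on $P$, say that $x$ \emph{covers} $b$ if $b=x$ or $|xb|<r_h(x)$. In that case $b\in B_{h-1}(x)$.

\begin{definition}\label{def:step}
Choose a direction along $P$ in which $x$ does not cover the end of $P$. The \emph{step} from $x$ is $(x,z,y)$, where $z$ is the last vertex covered by $x$ and $y$ is the next vertex. Its \emph{rank} $q$ is 0 if $z=x$, and is otherwise the largest index with $r_q(x)\le|xz|$. Thus $q<h$ and $z\in B_q(x)$. The step is \emph{light} if $|zy|<r_{L-q+1}(z)$, and \emph{heavy} otherwise.

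A step has a \emph{level} $\kappa$, an \emph{entry landmark} $\sigma=p_\kappa(x)$, an \emph{exit landmark} $s$ and an \emph{owner} $o$.
\begin{itemize}
\item In a light step, $\kappa$ is the largest index with $r_\kappa(x)\le\lambda|xy|$. We put $s=\sigma$, $o=x$ and $f(s)=f(\sigma)=2|xy|$.
\item In a heavy step, $\kappa=q$. We put $s=p_{L-q}(z)$, $o=z$, $f(s)=2|zy|$ and $f(\sigma)=3|zy|+2|xz|$.
\end{itemize}
\end{definition}

The number $f$ is our budget for going from the landmark to $y$. It belongs to the role of the landmark in the step, even if two landmarks happen to be the same vertex. A light step has $\kappa\ge h$, because $r_h(x)\le|xy|$. A heavy step has $1\le q<h$ and $r_{L-q}(z)\le|zy|$. So in both cases $s\in S$, the pair $(\sigma,s)$ is a core pair, $f(s)=2|oy|$, and $s=p_j(o)$ for some $j$ with $\pi_j(o)\lesssim|oy|$.

Say that $a$ \emph{sees} $b$ if $a$ covers $b$, or $a$ and $b$ are adjacent on $P$, or a light step goes from $a$ to $b$. In each case $X_0$ has terms for $a$ and $b$; for adjacent vertices take $q=0$ and $z=a$. By (\ref{eq:ball}), for all $i$ and $j$,
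\begin{equation}\label{eq:sees}
X_0(p_i(a),p_j(b))\lesssim\pi_i(a)+|ab|+\pi_j(b)\qquad\text{if $a$ sees $b$.}
\end{equation}
In every step $o$ sees $y$ and $x$ sees $z$. Therefore
\begin{equation}\label{eq:step}
X_0(s,p_j(y))\lesssim f(s)+\pi_j(y),\qquad X_0(\sigma,s)\lesssim f(\sigma)-f(s),\qquad \pi_\kappa(x)+f(\sigma)\lesssim3|xy|.
\end{equation}

A step is \emph{fixed since $\theta$} if all its data in Definition~\ref{def:step} have been the same from time $\theta$ until now. Every step is fixed since $\max(\tau(x),\tau(z))$. While $x$ has no event, $z$, $y$ and $q$ do not change. Moreover, while $x$ has no event \emph{a light step stays fixed}, because the radii of $z$ only grow.

The next lemma connects the landmarks of consecutive steps.

\begin{lemma}\label{lem:link}
Let $(x,z,y)$ and $(y,z',y')$ be steps in the same direction, with exit landmarks $s$ and $s'$. Then $X_1(s,s')\lesssim f(s)+3|yy'|-f(s')$.
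\end{lemma}
\Proof
If the second step is light, the right side is $f(s)+|yy'|$, and the first bound in (\ref{eq:step}) proves the lemma. Suppose it is heavy, with entry landmark $\sigma'$. Let $o$ be the owner of the first step. The right side is now $2|oy|+3|yz'|+|z'y'|$.

Let $c$ be a vertex of $\{o,z,y,z'\}$ with the largest $\tau(c)$. The instances of (\ref{eq:sees}) used below depend only on the radii and pivots of these four vertices. So they have held since $\tau(c)$, and Claim~\ref{cl:route} applies.

If $c\in\{o,z\}$, then $o$ sees $c$ and $c$ sees $y$. The routes $c,c,s$ and $c,c,\sigma',s'$ give
\[ D_0(c,s)\lesssim|oy|+|oc|,\qquad D_0(c,s')\lesssim(|cy|+|yz'|)+(2|yz'|+|z'y'|). \]
If $c\in\{y,z'\}$, then $y$ covers $c$ and $c$ sees $z'$. The routes $c,y,s$ and $c,c,s'$ give
\[ D_0(c,s)\lesssim|cy|+2|oy|,\qquad D_0(c,s')\lesssim|cz'|+|z'y'|. \]
In both cases the two bounds sum to at most $2|oy|+3|yz'|+|z'y'|$. Since $(s,s')$ is a core pair, (T2) completes the proof.
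\QED

We now show that the row of a vertex is accurate along any subpath that has had no later event.

\begin{lemma}\label{lem:chain}
Let $(x,z,y)$ be a step that is fixed since $\theta$, and let $\rho$ be its entry or exit landmark. Let $c$ be $y$ or a vertex of $P$ beyond $y$, with $\tau(c)\ge\theta$. Suppose that $\tau(b)\le\tau(c)$ for every vertex $b$ of $P[y,c]$ that $c$ does not cover. Then $D_k(c,\rho)\lesssim3|cy|+f(\rho)$ for $1\le k\le4$.
\end{lemma}
\Proof
Put $y_0=y$, and let $s_0$ be the exit landmark of the given step. We walk towards $c$, and stop at $y_j$ in either of two cases:
\begin{enumerate}
\item[(A)] $c$ covers $y_j$, or $y_j$ covers $c$.
\item[(B)] Case (A) fails, and $c$ covers the middle vertex $z^*$ of the step from $y_j$.
\end{enumerate}
Otherwise we take the step from $y_j$. Let $y_{j+1}$ be its last vertex and $s_{j+1}$ its exit landmark. This step does not pass $c$. Its first two vertices are not covered by $c$, so it is fixed since $\tau(c)$.

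Suppose that we stop at $y_g$, and consider the sequence $s_g,s_{g-1},\dots,s_0,\rho$. Lemma~\ref{lem:link} and (\ref{eq:step}) apply at every time since $\tau(c)$. They bound the entries of $X_k\le X_1$ along this sequence by numbers whose sum telescopes to
\[ 3|y\,y_g|+f(\rho)-f(s_g). \]
By Claim~\ref{cl:route}, it suffices to begin a route of $c$ that reaches $s_g$ within the budget $3|c\,y_g|+f(s_g)$. Note that if $c$ does not cover $y_g$, then $y_g$ has had no event after $\tau(c)$. So the covering relations and bounds used next have also held since $\tau(c)$.

In case (A) we begin with $c,y_g,s_g$. The bounds are $|c\,y_g|$ and $f(s_g)$.

In case (B) we begin with $c,z^*,p_h(y_g),s_g$. As $y_g$ does not cover $c$, we have $\pi_h(y_g)\lesssim|c\,y_g|$. By (\ref{eq:sees}) and (\ref{eq:step}), the three bounds are $|cz^*|$, $|z^*y_g|+|c\,y_g|$ and $|c\,y_g|+f(s_g)$. Their sum is $3|c\,y_g|+f(s_g)$.
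\QED

The row of $x$ may lose its accuracy when a vertex further along the path has an event. The next two lemmas show that the restarted records then take over.

\begin{definition}
Fix a direction along $P$. Let $z$ be $x$ or a later vertex covered by $x$. We say that $(x,z,\rho)$ is \emph{$(k,\Lambda)$-served} if at least one of the following holds:
\begin{enumerate}
\item[(i)] $|xc|+D_k(c,\rho)\le\Lambda$ for some $c\in\{x,z\}$.
\item[(ii)] The step from $x$ has the form $(x,z,y)$, and its exit landmark $s$ satisfies $|xy|+X_k(s,\rho)\le\Lambda$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:hand}
If $(x,z,\rho)$ is a triple and has been $(k,\Lambda)$-served at all times since $\max(\tau(x),\tau(z))$, then $X_{k+1}(x,\rho)\lesssim\Lambda$.
\end{lemma}
\Proof
Let $\theta'\ge\max(\tau(x),\tau(z))$ be the last time at which the triple restarted its records of $X_k$. The values $D_k(x,\rho)$ and $D_k(z,\rho)$ have not changed after $\theta'$. So if (i) held at some time since $\theta'$, it holds now, and (T3) gives the bound.

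Otherwise (ii) has held at all times since $\theta'$, and the step has been fixed throughout. Write its exit landmark as $s=p_j(o)$ with $\pi_j(o)\lesssim|oy|$. The triple's record of $X_k(s,\rho)$ is at most $\lambda(\Lambda-|xy|)$. Now (T4) with $i=0$ gives $X_{k+1}(x,\rho)\lesssim|xo|+|oy|+(\Lambda-|xy|)=\Lambda$.
\QED

\begin{lemma}\label{lem:served}
Let $(x',z',y')$ be a step that is fixed since $\theta$, and let $\rho$ be its entry or exit landmark. Let $x$ be $y'$ or a vertex beyond $y'$. Going from $x$ towards $y'$, let $z$ be the last vertex of $P[x,y']$ covered by $x$. Assume that $\max(\tau(x),\tau(z))\ge\theta$.
\begin{enumerate}
\item[(a)] If $z\ne y'$, assume also that $(s,\rho)$ is a core pair, where $s$ is the exit landmark of the step $(x,z,y)$. Then $(x,z,\rho)$ is $(k,\Lambda)$-served for $2\le k\le4$ and $\Lambda=\lambda^{O(1)}(3|xy'|+f(\rho))$.
\item[(b)] If $\rho$ is the exit landmark, then $X_3(x,\rho)\lesssim3|xy'|+f(\rho)$.
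\end{enumerate}
\end{lemma}
\Proof
(a) Let $c$ be a vertex of $\{x\}\cup P[z,y']$ with the largest $\tau(c)$. Then $\tau(c)\ge\theta$. Lemma~\ref{lem:chain} applies to $c$ and the given step; when $c=x$ this is because $x$ covers all of $P[x,z]$. Hence $D_k(c,\rho)\lesssim3|cy'|+f(\rho)$ for $1\le k\le 4$. If $c\in\{x,z\}$, this gives (i).

Otherwise $z\ne y'$ and $c$ lies on $P[y,y']$. The step $(x,z,y)$ is fixed since $\tau(c)$, so Lemma~\ref{lem:chain} also gives $D_1(c,s)\lesssim3|cy|+f(s)$. By (T2),
\[ X_k(s,\rho)\le X_2(s,\rho)\lesssim f(s)+3|yy'|+f(\rho). \]
Since $f(s)\le2|xy|$, this gives (ii).

(b) Here $\rho\in S$. So the extra assumption in (a) holds, and $(x,z,\rho)$ is a triple. Part (a) applies at every time since $\max(\tau(x),\tau(z))$. Now use Lemma~\ref{lem:hand} with $k=2$.
\QED

We can now bound the stretch. The second sentence of the next lemma is needed in Section~\ref{sec:const}.

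\begin{lemma}\label{lem:stretch}
At every time $t\le T$, some candidate for $u,v$ is $\lesssim3|uv|$. The times $0,\dots,T$ can be split into at most $6J^2$ intervals so that in each interval one candidate satisfies this bound throughout.
\end{lemma}
\Proof
If one of $u,v$ covers the other, then $X_0(u,v)\lesssim|uv|$, and we take $i=0$. Otherwise let $(u,z,y)$ be the step from $u$ towards $v$, with rank $q$. Let $(v,z',y')$ be the step from $v$ towards $u$, with rank $q'$ and current landmarks $\sigma',s'$.

\smallskip\noindent\emph{Case 1: $v$ covers $z$.} Then both ends cover $z$. Say $\tau(u)\ge\tau(v)$; the other case is symmetric. The route $u,z,p_h(v)$ gives $X_1(u,p_h(v))\lesssim|uv|+\pi_h(v)$. As $v$ does not cover $u$, we have $\pi_h(v)\lesssim|uv|$. So the candidate that uses $p_h(v)$ is $\lesssim3|uv|$.

\smallskip
In the remaining cases $z$ comes strictly before $z'$ on the way from $u$ to $v$. By symmetry we may assume that
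\begin{equation}\label{eq:wlog}
\text{the level of $u$'s step at time $\tau(u)$}\ \ge\ \text{the level of $v$'s step at time $\tau(v)$.}
\end{equation}
Put $\theta=\max(\tau(u),\tau(v),\tau(z'))$. The step from $v$ is fixed since $\theta$. The step from $u$ need not be, since $z$ may have had later events.

\smallskip\noindent\emph{Case 2: $\theta=\tau(u)$.} Apply Lemma~\ref{lem:served}(b) to the step from $v$, with $x=u$. It shows that $X_3(u,s')\lesssim3|uy'|+f(s')$ at all times since $\tau(u)$. By (\ref{eq:step}), the route $u,u,s',\sigma'$ gives
\[ X_4(u,\sigma')\le D_3(u,\sigma')\lesssim3|uy'|+f(\sigma'). \]
By the last bound in (\ref{eq:step}), the candidate that uses $\sigma'$ is $\lesssim3|uy'|+3|y'v|=3|uv|$.

\smallskip\noindent\emph{Case 3: $\theta>\tau(u)$, and the step from $u$ was light at time $\theta$.} This step is then fixed since $\theta$. Let $s$ be its landmark. The last vertex of $P[v,y]$ covered by $v$ is $z'$, and $\max(\tau(v),\tau(z'))=\theta$. Lemma~\ref{lem:served}(b) with $x=v$ gives $X_3(v,s)\lesssim3|vy|+f(s)$. By (\ref{eq:step}), the candidate that uses $s$ is $\lesssim3|uv|$.

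\smallskip\noindent\emph{Case 4: $\theta>\tau(u)$, and the step from $u$ was heavy at time $\theta$.} Let $\sigma=p_q(u)$. We show that $\sigma$ remains usable even if the step later becomes light.

The step from $u$ was also heavy at time $\tau(u)$, with level $q<h$. By (\ref{eq:wlog}), the step from $v$ was heavy at time $\tau(v)$, and $q'\le q$. Hence $\sigma\in S_{q'}$, and $(v,z',\sigma)$ is a triple.

We also have $s'\in S_{L-q'}$. This is clear if the step from $v$ is still heavy. Otherwise, note that at time $\tau(v)$ we had $r_{L-q'}(z')\le|z'y'|$. By (\ref{eq:pivot}) at that time, $r_{L-q'}(v)\le|vz'|+\lambda|z'y'|\le\lambda|vy'|$, so the light step has level at least $L-q'$. In both cases $(s',\sigma)$ is a core pair.

We claim that $(v,z',\sigma)$ is $(4,\Lambda)$-served at every time $t'$ from $\theta$ until now, where
\[ \Lambda=\lambda^{O(1)}(3|vz|+2|uz|). \]
Suppose first that $z$ has no event in $(\theta,t']$. At time $t'$ the step from $u$ is then heavy and fixed since $\theta$. The claim follows from Lemma~\ref{lem:served}(a) with $x=v$ and $\rho=\sigma$, because $3|vy|+f(\sigma)=3|vz|+2|uz|$.

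Suppose next that $z$ has an event in $(\theta,t']$. Apply Lemma~\ref{lem:served}(b) to the step from $v$, this time with $x=z$. It shows that $X_3(z,s')\lesssim3|zy'|+f(s')$ at all times from that event until $t'$. The triple $(u,z,s')$ restarted its records at that event, and possibly again later. So (T4) with $i=q$, $o=z$ and $j=0$ gives, at time $t'$,
\[ X_4(\sigma,s')\lesssim2|uz|+3|zy'|+f(s'). \]
As $f(s')\le2|vy'|$, we get $|vy'|+X_4(s',\sigma)\le\Lambda$. This is condition (ii), and the claim is proved.

Since $\theta=\max(\tau(v),\tau(z'))$, Lemma~\ref{lem:hand} yields $X_5(v,\sigma)\lesssim3|vz|+2|uz|$. Adding $\pi_q(u)\lesssim|uz|$ gives a candidate that is $\lesssim3|uv|$.

\smallskip
For the second statement, break ties in the symmetric choices by a fixed rule. The case, and the side and index of the chosen candidate, then change only at an event of $u$, $v$, $z$ or $z'$. The events of $u$ and $v$ split the times into at most $2J$ intervals. In each of them $z$ and $z'$ are fixed vertices or are not needed, and their events split it into at most $2J+1\le3J$ parts.
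\QED

\subsection{Reducing the Query Time to $O(1)$}\label{sec:const}

We cannot store the least candidate of every pair, because one entry of $X_5$ serves many pairs and may change often. Instead, each pair follows one candidate until it becomes too large. Lemma~\ref{lem:stretch} limits how often this can happen while the distance stays small.

For every pair $u\ne v$ we keep a value $\hat d(u,v)$, initially 1, a pointer to one of the candidates, and a counter. Let $K=12(L+1)J^2$. At time 0 and after each update, we repeat the following as long as the candidate under the pointer exceeds $\hat d(u,v)$.
\begin{quote}
Move the pointer to the next candidate in a fixed cyclic order, and increment the counter. If the counter reaches $K$, reset it to 0 and replace $\hat d(u,v)$ by $\rnd{\lambda\,\hat d(u,v)}$.
\end{quote}
We also put $\hat d(u,u)=0$.

\Proofof{Theorem \ref{thm:main}}
When the loop ends, $\hat d(u,v)$ is at least some candidate, and hence at least $\dist(u,v)$.

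Let $\gamma=3\lambda^{O(1)}$ be the factor in Lemma~\ref{lem:stretch}. Suppose that $\hat d(u,v)$ is raised from a value $\Lambda$ at time $T$, although $\Lambda\ge\gamma\,\dist(u,v)$ at that time. In each of the at most $6J^2$ intervals of Lemma~\ref{lem:stretch}, one candidate stays at most $\Lambda$. While $\hat d(u,v)=\Lambda$ the pointer cannot leave that candidate, so it moves fewer than $2(L+1)$ times in the interval. The counter therefore stays below $K$, a contradiction. Thus $\hat d(u,v)$ is raised only when it is below $\gamma\,\dist(u,v)$. Distances never decrease, so $\hat d(u,v)\le\lambda\gamma\,\dist(u,v)$ at all times. Including the rounding of the weights, the stretch is $\lambda^2\gamma$. This is at most $3+\eps$ when $C_0$ is large enough.

The six components take $\tO(n^2)$ time by Lemma~\ref{lem:pivot} and Claims \ref{cl:balls}, \ref{cl:base} and~\ref{cl:tables}. It remains to find the pointers that must move. A pair that points to $X_5(u,p_i(v))+\pi_i(v)$ is stored in a heap of the entry $X_5(u,p_i(v))$, with key $\hat d(u,v)-\pi_i(v)$. When the entry changes, we extract the pairs whose keys it exceeds. We also recheck and reinsert the pair at each event of $u$ or $v$, and drop it once $\hat d(u,v)=\infty$. A pointer moves $K=\tO(1)$ times for each of the $\tO(1)$ values of $\hat d(u,v)$. So this takes $\tO(n^2)$ time as well.
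\QED

\appendix
\section{Missing proofs}\label{sec:missing}

\Proofof{Lemma \ref{lem:pivot}}
We isolate one near vertex by sampling and read its name bit by bit, as in the standard method for finding witnesses \cite{Se95}. Give the vertices distinct names of $\ell=\lceil\log_2n\rceil$ bits, and put $\mu=\lambda^{1/(2\ell+2)}$. All estimates in this proof come from Theorem~\ref{thm:sssp} with stretch $\mu$. Let $r(x)$ be the estimate of $\dist(x,A)$ divided by $\mu$. For $x\in A$ let $p(x)=x$.

For each $1\le j\le\ell+1$ draw $\Theta(\log n)$ independent samples $Y\subseteq A$ with rate $2^{-j}$. For each sample and each bit position, split $Y$ in two by the value of that bit, and maintain estimates of the distance from both parts. These are $O(\log^3n)$ instances, so they take $\tO(n^2)$ time.

Call $Y$ \emph{decisive} for $x$ if, in every position, one of the two estimates is finite and the other is more than $\mu$ times as large. In that case a vertex $y$ of $Y$ nearest to $x$ always lies in the part with the smaller estimate. Indeed, the estimate of its part is at most $\mu\,\dist(x,y)$, and the other estimate is at least $\dist(x,y)$. So the smaller estimates spell the name of $y$, and each of them is at least $\dist(x,y)$.

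For $x\notin A$, take the decisive sample whose smaller estimate in the first position is least, with ties broken in a fixed order. Let $p(x)$ be the vertex that it spells, or a fixed vertex of $A$ if no sample is decisive. Both $r(x)$ and $p(x)$ are functions of $\tO(1)$ estimates that change $\tO(1)$ times each. Hence they change $\tO(1)$ times, and we can recompute them after each change.

Now fix a time and a vertex $x$ with $0<d=\dist(x,A)<\infty$. Let $n_g$ be the number of vertices of $A$ within distance $\mu^{2g}d$ of $x$. Since $1\le n_g\le2^\ell$, some $g\le\ell$ has $n_{g+1}\le2n_g$. Take the rate $2^{-j}$ with $1/4<2^{-j}n_{g+1}\le1/2$. With probability
\[ n_g2^{-j}(1-2^{-j})^{n_{g+1}-1}\ge1/16, \]
a sample of this rate has exactly one vertex within distance $\mu^{2g+2}d$, and that vertex is within distance $\mu^{2g}d$. Such a sample is decisive, with smaller estimates at most $\mu^{2g+1}d\le\mu^{2\ell+2}r(x)=\lambda r(x)$. The update sequence is independent of the samples. A union bound over all vertices and the polynomially many times completes the proof.
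\QED

\Proofof{Claim \ref{cl:sample}}
The bound on $|S_i|$ follows from the Chernoff bound. The second statement is trivial for $i=L$. For $i<L$, fix a time and a vertex $x$, and order the vertices by distance from $x$. This order does not depend on the samples. If there are at least $C2^{i+1}\ln n$ vertices, then $S_{i+1}$ misses the first $\lceil C2^{i+1}\ln n\rceil$ of them with probability at most $n^{-C}$. Take a union bound over all $i$, $x$ and times.
\QED

\Proofof{Claim \ref{cl:balls}}
The size bounds follow from (\ref{eq:pivot}) and Claim~\ref{cl:sample}. We keep the weight matrix, and we keep the edges of every vertex in a search tree ordered by weight. Then $N_j(x)\setminus\{x\}$ is given by a prefix of this order.

To find the balls, run Dijkstra's algorithm from $x$. At a settled vertex $z$, scan only the edges with $\dist(x,z)+w(z,y)<r_h(x)$. Both ends of such an edge lie in $B_{h-1}(x)$, which has $\tO(\sqrt n)$ vertices. So the search takes $\tO(n)$ time. The same bound covers building the induced subgraph and running Theorem~\ref{thm:sssp} on it. Every edge keeps a list of the subgraphs that contain it, and forwards its $\tO(1)$ updates to them. Each of the $\tO(n)$ events therefore costs $\tO(n)$ time.
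\QED

\Proofof{Claim \ref{cl:base}}
Fix $x$ and $q$. Over all events of $x$, only $\tO(2^q)$ vertices $z$ ever belong to $B_q(x)$. For each of them, only $\tO(2^{L-q})$ vertices $y$ ever belong to $N_{L-q}(z)$. So $\tO(n^2)$ tuples $(x,q,z,y,i,j)$ ever define a term. A term appears, disappears, moves or changes only at an event of $x$, $z$ or $y$, or when $\delta(x,z)$ or $w(z,y)$ changes. This happens $\tO(1)$ times. To find the affected terms, every quantity keeps a list of the terms that use it, and every $z$ keeps a list of the balls that contain it.
\QED

\Proofof{Claim \ref{cl:rows}}
For each $q$, only $\tO(n2^q)$ pairs $(x,z)$ ever satisfy $z\in B_q(x)$. Such a pair contributes $|S_q|=\tO(2^{L-q})$ near pairs at an event of $x$ or of $z$. So all events together have $\tO(n^2)$ near pairs. Each of the $\tO(n)$ events also starts $\tO(n)$ records for core pairs. Hence all records cost $\tO(n^2)$ time.

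Between two events of $c$, each of its records and each of the values $\alpha(a)$, $\beta(s)$ and $D_k(c,a)$ is nondecreasing and changes $\tO(1)$ times. We keep every minimum in a heap. Each near pair or core pair occurs in $O(1)$ heap items, so it causes $\tO(1)$ heap operations. The instance of Theorem~\ref{thm:sssp} has $\tO(\sqrt n)$ vertices and receives $\tO(n)$ updates, so it takes $\tO(n)$ time. Since $c$ has $\tO(1)$ events, both statements follow.
\QED

\Proofof{Claim \ref{cl:tables}}
By Claim~\ref{cl:base}, $X_0$ undergoes $\tO(n^2)$ changes. Suppose the same is true of $X_k$. Then Claim~\ref{cl:rows} applies, and the terms (T1) change $\tO(n^2)$ times in total. There are $n\cdot\tO(n)$ terms (T2), and each changes $\tO(1)$ times.

The number of triples that ever exist is $n\sum_{q<h}\tO(2^q)\cdot\tO(2^{L-q})=\tO(n^2)$. Each of them restarts $\tO(1)$ times, by Claim~\ref{cl:rows} and the bound on events. A triple has $O(\log n)$ records and $O(\log^2n)$ terms (T3) and (T4), and each of these changes $\tO(1)$ times between restarts. Affected triples and terms are found through lists, as before. So $X_{k+1}$ is maintained in $\tO(n^2)$ time, and in particular undergoes $\tO(n^2)$ changes. We apply this argument five times.
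\QED

\end{document}
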